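\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Strict asymmetry of surface-mode thresholds in nonlinear lattices with long-range coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a stable mode at the edge of a Kerr waveguide array never needs more power with a defocusing nonlinearity than with a focusing one, for every nonnegative summable coupling that links nearest neighbors. The two thresholds coincide if and only if no guides at even distance are coupled. This establishes, with no small parameter, the generic threshold asymmetry conjectured by Mart\'inez, Vicencio and Molina. For coupling that decays exponentially at a rate $\alpha\to0$, the focusing threshold is $2/\alpha+3(2\alpha)^{-1/3}+O(\alpha^{-1/6})$. The defocusing threshold, previously estimated to stay positive, vanishes linearly in $\alpha$. We also find the exact propagation constant at which defocusing modes cease to be staggered.
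\end{abstract}

\maketitle

Light can be trapped at the edge of a nonlinear waveguide array, but only above a minimum power~\cite{Makris,MVK}. If only adjacent guides interact, reversing the sign of every second amplitude exchanges the focusing and defocusing problems, and their thresholds are equal. Longer-range coupling removes this symmetry. It is available in zig-zag arrays~\cite{EC,Szameit}, it can make bulk solitons bistable~\cite{Gaididei}, and it can lower the binding threshold of a defocusing impurity~\cite{Molina03}.

Mart\'inez, Vicencio and Molina~\cite{MVM} computed surface modes for exponentially decaying coupling and for the zig-zag array. They found that extending the range raises the focusing threshold and lowers the defocusing one. They supported this with heuristic estimates and conjectured that the asymmetry is generic. Related numerical studies cover bulk modes with exponential coupling~\cite{Mai} and surface modes of fractional lattices~\cite{Molina20}.

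Rigorous work has dealt mainly with focusing lattices without a boundary. It includes the excitation thresholds of Weinstein~\cite{Weinstein}, their long-range extension by Choi~\cite{Choi}, and existence theorems for long-range solitons~\cite{JW,Rothos}. These results do not compare the two signs of the nonlinearity, and the thresholds in them concern global extrema of the energy, whereas a mode pinned to the edge is a local one. We know of no proof of the surface asymmetry for any long-range coupling.

Here we prove the asymmetry for all nonnegative summable couplings that link nearest neighbors, and identify exactly when it disappears. For the model of Ref.~\cite{MVM} we then show that the ratio of the thresholds grows as the square of the coupling range, one power faster than estimated there, and we locate the loss of staggering exactly. All results are analytical.

Consider a semi-infinite array obeying the discrete nonlinear Schr\"odinger equation
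\begin{equation}
i\frac{du_n}{dz}+(Ju)_n+\sigma|u_n|^2u_n=0,\qquad (Ju)_n=\sum_{m\ge1}J_{|n-m|}u_m,\qquad n\ge1,
\end{equation}
with $\sigma=+1$ (focusing) or $\sigma=-1$ (defocusing). We assume only that
\begin{equation}
J_0=0,\qquad J_1>0,\qquad J_k\ge0,\qquad \Lambda=\sum_{k\ge1}J_k<\infty .
\label{hyp}
\end{equation}
The norm of $J$ and the top of its band both equal $2\Lambda$. Stationary modes $u_ne^{i\sigma\lambda z}$, with real $u\in\ell^2$, satisfy
\begin{equation}
\lambda u=\sigma Ju+u^3 ,
\label{stat}
\end{equation}
where powers of vectors are taken componentwise. They are the critical points of $H_\sigma=\sigma\langle u,Ju\rangle+\frac12\sum u_n^4$ at fixed power $P=\|u\|^2$. A \emph{surface mode} is a nonzero solution with $u_1=\max_n|u_n|$.

Let $L_+=\lambda-\sigma J-3u^2$ and $L_-=L_++2u^2$. We call a mode \emph{stable} if
\begin{equation}
\langle\phi,L_+\phi\rangle\ge0\quad\text{for all }\phi\perp u .
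\label{stab}
\end{equation}
This is the usual energetic condition~\cite{GSS}, and it excludes exponentially growing eigenmodes. When $L_+$ is invertible with one negative eigenvalue, it is the Vakhitov--Kolokolov criterion $dP/d\lambda\ge0$~\cite{VK}. Since $L_-u=0$, it also implies $L_-\ge0$. The thresholds $P_+$ and $P_-$ are the infima of the powers of stable surface modes for $\sigma=+1$ and $\sigma=-1$. On the power curves of Ref.~\cite{MVM}, they correspond to the minima where the stable branches end. Our main result is the following.

\medskip
\noindent(I) \emph{For every coupling (\ref{hyp}), $P_+$ is finite and $P_-\le P_+$. Equality holds if and only if $J_k=0$ for all even $k$. Moreover, suppose that $J_k>0$ for some even $k$, and let $(u,\lambda)$ be a stable focusing surface mode of power $P$. Then for every $P'\le P$ close enough to $P$ there is a stable defocusing surface mode $(u',\lambda')$ of power $P'$ with}
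\begin{equation}
u_1'>u_1,\qquad |u_n'|<|u_n|\quad(n\ge2),\qquad\lambda'>\lambda .
\label{dom}
\end{equation}

The proof uses the focusing profile as an envelope inside which $H_-$ is maximized. Maximization over an ordered set is a classical device~\cite{Struwe}, applied to lattice solitons in Refs.~\cite{Herrmann,Rothos}. The difficulty here is that the defocusing equation has no maximum principle, and its edge amplitude must exceed the envelope. We begin with three tools.

First, separate the edge guide from the rest by writing $b_n=J_{n-1}$ and $B_{nm}=J_{|n-m|}$ for $n,m\ge2$. The guides $1$, $n$, $n+m-1$, $m$ form a parallelogram. Keeping only the path through $n+m-1$ in the matrix product gives
\begin{equation}
(B^2)_{nm}\ge b_nb_m\qquad(n,m\ge2).
\label{para}
\end{equation}

Second, write a field of power $P'$ as $(A,\sigma w)$, where $w=(w_2,w_3,\dots)$ and $A=(P'-\|w\|^2)^{1/2}$. Then
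\begin{equation}
G_n\equiv\frac12\frac{\partial H_\sigma}{\partial w_n}=Ab_n+\sigma(Bw)_n+w_n^3-\lambda'w_n,\qquad
\lambda'\equiv A^2+\frac{\langle b,w\rangle}{A}.
\label{grad}
\end{equation}
Confine each $w_n$ between square-summable lower and upper limits, chosen so that $A>0$. Such a box is compact in $\ell^2$, so $H_\sigma$ has a maximizer in it. There $G_n\le0$ unless $w_n$ is at its upper limit, and $G_n\ge0$ unless it is at its lower limit. If no limit is reached, then $G=0$ and Eq.~(\ref{stat}) holds with constant $\lambda'$. In that case the second variation along finitely supported changes of $w$ gives (\ref{stab}) on a dense subset of $u^\perp$, so the mode is stable.

Third, take a sequence of stable surface modes with bounded power and with $u_1$ bounded away from zero. They may belong to the full array or to its first $N\to\infty$ guides. The equation at the edge gives $|\lambda-u_1^2|\le\Lambda$, so along a subsequence $\lambda$ converges and $u$ converges weakly. The limit solves (\ref{stat}), peaks at the edge, and has power at most the lower limit of the powers. It is also stable. Indeed, for finitely supported $\psi$, the form (\ref{stab}) evaluated at $\phi=(-\sum_{n\ge2}u_n\psi_n/u_1,\psi)$ involves only finitely many amplitudes, and so passes to the limit.

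Let us now examine the focusing modes. For $\lambda_0>2\Lambda$, the matrix $(\lambda_0-B)^{-1}$ has positive entries, so $y=(\lambda_0-B)^{-1}b$ is positive. We claim that
\begin{equation}
P_+\le\frac{\lambda_0}{1-\|y\|^2-\|y\|_\infty^2}
\label{upper}
\end{equation}
whenever the denominator is positive, as it is for large $\lambda_0$. Take $P'$ above this bound and maximize $H_+$ over $0\le w_n\le\sqrt{P'}y_n$. Then $\lambda'\ge A^2>\lambda_0+P'\|y\|_\infty^2$. At an upper limit we would have $G_n\le(\lambda_0+P'y_n^2-\lambda')\sqrt{P'}y_n<0$, which is impossible. At a lower limit, $G_n\le0$ forces $b_n=(Bw)_n=0$. The zero then propagates to $n=2$, contradicting $b_2>0$. The maximizer is therefore a stable mode with $A>w_n$, which proves (\ref{upper}).

Conversely, let $u=(a,v)$ be any stable focusing surface mode, with edge amplitude $a$. From $L_-\ge0$ we get $\lambda\ge2\Lambda$. We also get $0\le\langle|u|,L_-|u|\rangle\le\langle u,L_-u\rangle=0$. Hence $|u|$ solves (\ref{stat}), it has no zeros because $J_1>0$, and equality in the last inequality forces $u>0$. Set $s=a^2$, $x=v/a$, $F=\langle b,x\rangle$, $r=\|x\|^2$ and $\beta=\|b\|^2$. Equation~(\ref{stat}) becomes
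\begin{equation}
\lambda=s+F,\qquad \lambda x=b+Bx+sx^3 .
\label{foc}
\end{equation}
Since $x_n\le1$, we have $F\le\Lambda\le s$. The third tool then shows that \emph{the threshold $P_+$ is attained}.

Stability also forces the mode to be concentrated at the edge:
\begin{equation}
3a^2>2\lambda,\qquad \|v\|<a .
\label{apriori}
\end{equation}
To prove this, rescale so that $\Lambda=1$. Equations~(\ref{foc}) and (\ref{para}) give $\lambda\langle Bb,x\rangle\ge\langle Bb,Bx\rangle\ge\beta F$, and Jensen's inequality gives $\sum b_nx_n^3\ge F^3$. Pairing (\ref{foc}) with $b$ therefore yields
\begin{equation}
\lambda F\ge\beta(1+F/\lambda)+sF^3 .
\label{ineqA}
\end{equation}
Next, insert $\phi=(-r,x)\perp u$ in (\ref{stab}) and eliminate $\langle x,Bx\rangle$ by (\ref{foc}). With $\eta=s/F\ge1$, the result is
\begin{equation}
(1+r)^2-2\eta r^2\ge2\eta\sum x_n^4 .
\label{ineqB}
\end{equation}

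Suppose that $\eta\le2$, and let $Y=\beta/F^2$. Then $F/\lambda\ge1/3$ and $sF=\lambda^2\eta/(1+\eta)^2\ge8/9$. Dividing (\ref{ineqA}) by $F^2$ gives $1+\eta\ge\frac43Y+\frac89$, so
\[
Y\le(9\eta+1)/12\le2\eta-1 .
\]
The Cauchy--Schwarz inequality gives $r\ge1/Y$. H\"older's inequality gives $F^4\le(\sum b_n^{4/3})^3\sum x_n^4\le\beta\sum x_n^4$, so the right side of (\ref{ineqB}) is at least $2sF/Y\ge16/(9Y)$. The left side decreases in $r$ for $r\ge1/(2\eta-1)$, so we may replace $r$ by $1/Y$. This leaves
\[
Y^2+\tfrac29Y+1-2\eta\ge0 .
\]
Raising $Y$ to $(9\eta+1)/12$ preserves this inequality. But the left side then becomes a convex function of $\eta$, equal to $-13/108$ at $\eta=1$ and to $-61/432$ at $\eta=2$, a contradiction. Hence $\eta>2$, which is the first part of (\ref{apriori}). Equation~(\ref{ineqB}) now gives $1+r>2r$, which is the second.

We can now construct the defocusing mode. Assume that $J_k>0$ for some even $k$, and maximize $H_-$ at power $P'$ over the box $|w_n|\le v_n$. At a maximizer, define
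\[
p=v+w\ge0,\qquad d=v-w\ge0,\qquad \Delta=A-a,\qquad \delta=\lambda'-\lambda,\qquad \kappa=A^2+Aa+a^2-\lambda .
\]
Subtracting the edge equations $\lambda a=a^3+\langle b,v\rangle$ and $\lambda'A=A^3+\langle b,w\rangle$ gives
\begin{equation}
\langle b,d\rangle=\kappa\Delta-A\delta .
\label{edge}
\end{equation}
By (\ref{apriori}), whenever $\Delta\ge0$,
\begin{equation}
\kappa-\lambda=3a^2-2\lambda+3a\Delta+\Delta^2>3a\Delta .
\label{kap}
\end{equation}
Adding the identity $ab+Bv+v^3-\lambda v=0$ to (\ref{grad}), or subtracting it, we obtain
\begin{align}
G_n&=(A+a)b_n+(Bd)_n+v_n^3+w_n^3-\lambda v_n-\lambda'w_n ,\label{Gsum}\\
G_n&=\Delta b_n-(Bp)_n-\delta v_n\qquad\text{if }w_n=v_n .\label{Gdiff}
\end{align}

The first step is to show that \emph{every maximizer at $P'=P$ has $\delta>0$ and $\Delta>0$}. Equality of the powers means $\langle p,d\rangle=(A+a)\Delta$, so $\Delta\ge0$. Since $G_n\le0$ wherever $d_n>0$, we have $\langle d,G\rangle\le0$. Insert (\ref{Gsum}), drop $v^3+w^3\ge0$, and use (\ref{edge}) together with $\lambda v+\lambda'w=(\lambda+\delta/2)p-(\delta/2)d$. This gives
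\begin{equation}
(A+a)\Big(\kappa-\lambda-\frac\delta2\Big)\Delta+\langle d,Bd\rangle\le\delta\Big[A(A+a)-\frac12\|d\|^2\Big].
\label{key}
\end{equation}
The square bracket is positive, because $\frac12\|d\|^2\le2\|v\|^2<2a^2$.

Suppose that $\delta\le0$. Then (\ref{key}) and (\ref{kap}) force $\delta=\Delta=\langle d,Bd\rangle=0$, and hence $\langle p,d\rangle=\langle b,d\rangle=0$. Each guide $n\ge2$ thus lies in $S_+=\{w_n=v_n\}$ or in $S_-=\{w_n=-v_n\}$. The vanishing of $\langle d,Bd\rangle$ and $\langle b,d\rangle$ means that $S_-\cup\{1\}$ contains no coupled pair. On $S_+$ we have $G_n\ge0$, so (\ref{Gdiff}) gives $(Bp)_n=0$, and $S_+$ contains no coupled pair either. The coupling graph is therefore bipartite. This is impossible, since it contains the odd cycle $1,2,\dots,k+1,1$. Hence $\delta>0$, and (\ref{edge}) gives $\Delta>0$.

The same two inequalities hold for all maximizers when $P'$ is close to $P$. Otherwise, by compactness of the box and continuity, a sequence of exceptions would converge to an exceptional maximizer at $P$.

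The second step is to show that \emph{a maximizer with $\delta>0$ and $\Delta>0$ reaches no limit of the box}. If $w_n=-v_n$, Eq.~(\ref{Gsum}) gives $G_n\ge\delta v_n>0$, which is impossible. To treat the upper limit, we first note that
\begin{equation}
\lambda'p\ge Bd .
\label{pBd}
\end{equation}
Where $d_m>0$, this follows from $G_m\le0$ and (\ref{Gsum}), since $\lambda'p_m\ge\lambda v_m+\lambda'w_m$. Where $d_m=0$, it follows from $\lambda'p_m\ge2\lambda v_m\ge2(Bv)_m\ge(Bd)_m$. Applying $B$ to (\ref{pBd}) and using (\ref{para}) gives $\lambda'(Bp)_n\ge b_n\langle b,d\rangle$.

Suppose now that $w_n=v_n$. If $b_n=0$, Eq.~(\ref{Gdiff}) gives $G_n<0$ at once. If $b_n>0$, we use $v_n\ge ab_n/\lambda$ and Eqs.~(\ref{edge}) and (\ref{kap}) to find
\begin{align}
-\frac{\lambda'G_n}{b_n}&\ge-\lambda'\Delta+\kappa\Delta-A\delta+\frac{\lambda'a\delta}{\lambda}
=(\kappa-\lambda)\Delta-2\delta\Delta+\frac{a\delta^2}{\lambda}\nonumber\\
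&>3a\Delta^2-2\delta\Delta+\frac{a\delta^2}{\lambda}\ge2\delta\Delta\Big(\sqrt{3a^2/\lambda}-1\Big)>0 .
\end{align}
In both cases $G_n<0$, which is impossible at an upper limit.

It follows that $u'=(A,-w)$ is a stable defocusing mode with $|w_n|<v_n\le a<A$. This proves (\ref{dom}). Applying it, with $P'<P$, to a mode that attains $P_+$ gives $P_-<P_+$. Finally, if $J_k=0$ for all even $k$, the map $u_n\to(-1)^{n-1}u_n$ reverses the sign of $J$ and preserves (\ref{stab}), so $P_-=P_+$. This completes the proof of (I).

We turn to the size of the asymmetry for the coupling of Ref.~\cite{MVM}, namely $J_k=q^{k-1}$ with $q=e^{-\alpha}$, in units of the nearest-neighbor coefficient. The estimates given there are $P_\pm\sim1/(1\mp e^{-\alpha})$. The first has the correct order as $\alpha\to0$, but the second does not.

\medskip
\noindent(II) \emph{As $\alpha\to0$,}
\begin{equation}
P_+=\frac2\alpha+\frac{3}{(2\alpha)^{1/3}}+O(\alpha^{-1/6}).
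\label{Pplus}
\end{equation}
\emph{Furthermore, $P_-\ge\tanh(\alpha/2)$ for all $\alpha>0$, and $P_-\le21\alpha$ for all sufficiently small $\alpha$. Thus $P_+/P_-$ is of exact order $\alpha^{-2}$.}
\medskip

Let us start with the focusing case, where $2\Lambda=2/(1-q)=2/\alpha+O(1)$ and $\beta=1/(1-q^2)$. Summing geometric series shows that $y=(\lambda_0-B)^{-1}b$ is given by
\[
y_n=(e^{-t\alpha}-q)\,e^{-t\alpha(n-2)},\qquad \lambda_0=\frac{e^\alpha\cosh t\alpha-1}{\cosh\alpha-\cosh t\alpha}.
\]
As $t$ runs over $(0,1)$, $\lambda_0$ runs over $(2\Lambda,\infty)$. We have $\|y\|_\infty\le\alpha$ and, uniformly in $t$,
\begin{equation}
\lambda_0-2\Lambda=\frac{2t^2}{\alpha(1-t^2)}\,[1+O(\alpha)],\qquad
\|y\|^2=\frac{\alpha(1-t)^2}{2t}\,[1+O(\alpha)] .
\label{lin}
\end{equation}
Let $X=2t^2/\alpha+1/t$. Its minimum is $3(2\alpha)^{-1/3}$, reached at $t=(\alpha/4)^{1/3}$. For this $t$, Eq.~(\ref{upper}) gives $P_+\le2/\alpha+X+O(1)$, which is the upper bound in (\ref{Pplus}).

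For the lower bound, take a mode that attains $P_+$. Equation~(\ref{foc}) gives $(\lambda_0-B)x\ge b$ for $\lambda_0\ge\lambda$, so $x\ge y$ whenever also $\lambda_0>2\Lambda$. Since $\|y\|$ diverges at the band edge, we must have $\lambda>2\Lambda$, and we may choose $\lambda_0=\lambda$. Using $r<1$ and $F\le\sqrt{\beta r}$,
\begin{equation}
P_+=(\lambda-F)(1+r)\ge\lambda+\lambda r-2\sqrt{\beta r}\ge\lambda-\beta/\lambda\ge\lambda-\tfrac12 .
\label{low}
\end{equation}
Comparison with the upper bound and (\ref{lin}) shows that $t=O(\alpha^{1/3})$. The function $\lambda r-2\sqrt{\beta r}$ increases for $r\ge\beta/\lambda^2$, and $r\ge\|y\|^2\ge\beta/\lambda^2$. We may therefore replace $r$ by $\|y\|^2$ in the first inequality of (\ref{low}). Since $\beta\|y\|^2=O(1/t)=O(X)$, this gives
\[
P_+\ge2\Lambda+(1-C\alpha^{1/3})X-C\sqrt X
\]
for some constant $C$. For small $\alpha$ the right side increases with $X$ on $X\ge3(2\alpha)^{-1/3}$, and (\ref{Pplus}) follows.

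For the defocusing case we use the positive matrix $M=J+e^\alpha$, with entries $e^\alpha q^{|n-m|}$, whose inverse is known to be tridiagonal~\cite{KMS}. Put $\mu=\lambda-e^\alpha$, $c=2\sinh\alpha$ and $f=Mu$. Equation~(\ref{stat}) and the form of $M$ give
\begin{equation}
f_n=(u_n^2-\mu)u_n,\qquad f_n-qf_{n+1}=c\sum_{m\le n}q^{n-m}u_m .
\label{first}
\end{equation}
In particular,
\begin{equation}
f_1-qf_2=cu_1,\qquad (1+q^2)f_n-q(f_{n-1}+f_{n+1})=cu_n\quad(n\ge2).
\label{second}
\end{equation}
The bottom of the band of $J$ is $-2/(1+q)$. For a stable surface mode, $L_-\ge0$ therefore gives $-\mu\le\nu\equiv(1-q)/[q(1+q)]$. Also $\mu P=\sum u_n^4-\langle u,Mu\rangle\le u_1^2P$, so $\mu\le u_1^2$. Hence $|f_n|\le(u_1^2+\nu)u_1$ for all $n$. The first equation in (\ref{second}) then yields $P\ge u_1^2\ge c/(1+q)-\nu=\tanh(\alpha/2)$.

To obtain a mode of small power, fix $P=21\alpha$ and consider $E=H_--e^\alpha P=\frac12\sum u_n^4-\langle u,Mu\rangle$. With $R_n=\sum_{m\ge n}q^{m-n}u_m$, direct expansion gives
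\[
\langle u,Mu\rangle=e^\alpha R_1^2+c\sum_{n\ge2}R_n^2=cu_1^2+e^\alpha(R_2+qu_1)^2+c\sum_{n\ge3}R_n^2 .
\]
Every field with $u_1^2=P/2$ therefore has
\begin{equation}
E\le\frac{P^2}4-\frac{cP}2=[89.25+o(1)]\,\alpha^2 .
\label{barrier}
\end{equation}
Now take the trial field $u_1=a$, $u_n=-a(e^\alpha-\frac23)(\frac23)^{n-2}$ for $n\ge2$. It has $R_1=0$ and $R_n=-ae^\alpha(\frac23)^{n-2}$. Fixing its power at $P$ gives $a^2=[\frac{35}2+o(1)]\alpha>P/2$, and
\begin{equation}
E\ge\frac{a^4}2-\frac95\,c\,e^{2\alpha}a^2=[90.125+o(1)]\,\alpha^2 .
\end{equation}
For small $\alpha$ this exceeds (\ref{barrier}), and it still does after truncation to $N\gg1$ guides and rescaling to power $P$. On those $N$ guides, the maximum of $E$ over $\|u\|^2=P$, $u_1\ge\sqrt{P/2}$ is thus reached at $u_1>\sqrt{P/2}$. The maximizer is a stable surface mode of the finite array. Letting $N\to\infty$ by the third tool gives $P_-\le21\alpha$, and (II) is proved.

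The estimate of $P_-$ in Ref.~\cite{MVM} assumes a staggered profile, $u_nu_{n+1}<0$ for all $n$. That work also found an upper limit for staggering, and traced it numerically through the sign of $u_3$. Equation~(\ref{second}) determines the limit exactly, and shows why the estimate fails at long range.

\medskip
\noindent(III) \emph{For exponential coupling, a stable defocusing surface mode is staggered if and only if $\lambda\le e^\alpha$. For $\alpha\le\ln2$, no defocusing surface mode is staggered.}
\medskip

If $\mu>0$, then far from the edge $f_n$ and $u_n$ have opposite signs, because $u_n\to0$. For a staggered mode, the two sides of the recurrence (\ref{second}) would then have opposite signs. So staggering requires $\mu\le0$, whether or not the mode is stable.

Conversely, let $u$ be stable with $\mu\le0$. The diagonal matrix $D=u^2-\mu$ is nonnegative, and $f=Du$, $L_-=M-D$. Put $\tilde u_n=(-1)^{n-1}|u_n|$ and $\psi=M^{-1}D\tilde u$. The off-diagonal entries of the tridiagonal matrix $M^{-1}$ are negative, so $\langle D\tilde u,\psi\rangle\ge\langle f,M^{-1}f\rangle=\langle\tilde u,D\tilde u\rangle$. Therefore
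\[
\langle\psi,L_-\psi\rangle+\langle\psi-\tilde u,D(\psi-\tilde u)\rangle=\langle\tilde u,D\tilde u\rangle-\langle D\tilde u,\psi\rangle\le0 ,
\]
and both terms on the left vanish. From the second term, $\psi_n=\tilde u_n$ wherever $u_n\neq0$. Write $\psi=\tau u+\phi$ with $\phi\perp u$. The first term and (\ref{stab}) give $0=\langle\phi,L_-\phi\rangle\ge2\sum u_n^2\phi_n^2$. Hence $\tilde u=\tau u$, and $u=\tilde u$ because $u_1>0$. If some $u_n$ vanished, Eq.~(\ref{second}) would give $f_{n-1}+f_{n+1}=0$. These two numbers cannot have opposite signs, so $u_{n-1}=0$, and eventually $u_1=0$, which is false. The mode is therefore staggered.

For the last assertion, take a staggered surface mode and write $u_2=-\theta u_1$, with $0<\theta\le1$. Since $\mu\le0$, we have $f_2<0<f_3$ and $|f_2|\ge\theta^3f_1$. Equation~(\ref{first}) at $n=1$ and $n=2$ gives
\[
\frac{\theta^3}{1+q}\,cu_1\le|f_2|<(\theta-q)\,cu_1 .
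\]
Thus $q<\theta-\theta^3/(1+q)\le\frac23\sqrt{(1+q)/3}$, that is, $27q^2<4(1+q)$. This fails for $q\ge1/2$, which proves (III).

Result (I) also covers power-law couplings and zig-zag arrays with any positive second-neighbor coefficient. Its proof extends to the corner of a $d$-dimensional orthant, for any summable coupling $J_k=J_{-k}\ge0$ that links nearest neighbors along the axes. Place the corner at the origin, let $\Lambda$ be the total coupling of the corner guide, and take $\lambda_0>\|J\|$ in (\ref{upper}). Inequality (\ref{para}) follows from the path through $n+m$, and $\lambda\ge\sum_{k\neq0}J_k\ge2\Lambda$ still holds. The rest of the argument is unchanged. The defocusing corner threshold is therefore strictly lower exactly when the coupling graph contains an odd cycle.

In conclusion, any positive coupling at even distance makes the threshold for stable surface modes strictly lower in a defocusing array than in a focusing one. For exponential coupling of long range, the focusing threshold grows in proportion to the range, while the defocusing one falls in inverse proportion to it. We have not determined the sharp constant in $P_-$. The monotonicity of the thresholds in $\alpha$ and the asymmetry of dynamical selftrapping, both observed in Ref.~\cite{MVM}, remain unproved.

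\end{document}
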